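\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Uniquely hamiltonian graphs\\ of arbitrarily high connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that for every $k$ there is a $k$-connected graph with exactly one hamiltonian cycle. This disproves Fleischner's conjecture that such graphs have connectivity at most~3. It also shows that no constant lower bound on the minimum degree forces a second hamiltonian cycle; the previously known uniquely hamiltonian graphs have minimum degree at most~4. Our graphs of order $n$ have connectivity $\Omega(\log n/\log\log n)$, so the logarithmic upper bound of Bondy and Jackson on the minimum degree is sharp up to a factor $O(\log\log n)$. Furthermore, for every even $k\ge 4$ and every sufficiently large $\ell$, we construct a uniquely hamiltonian graph whose vertex degrees are exactly $k$ and~$\ell$.

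\bigskip\noindent \textbf{Keywords:} Hamiltonian cycle; uniquely hamiltonian graph; connectivity; minimum degree

\bigskip\noindent \textbf{MSC 2020:} 05C45, 05C40, 05C07
\end{abstract}

\section{Introduction}
\label{sect:intro}

A graph is \emph{uniquely hamiltonian} if it has exactly one hamiltonian cycle. Sheehan conjectured in 1975 that no 4-regular graph has this property~\cite{Sh75}. Behind his conjecture lies a more basic question, which we answer here: must a hamiltonian graph have a second hamiltonian cycle once its minimum degree, or at least its connectivity, is large enough? All graphs in this paper are finite and simple.

For regular graphs the answer is yes. Thomason~\cite{Th78} showed that a graph whose degrees are all odd is never uniquely hamiltonian, and Thomassen~\cite{Th98} excluded $k$-regular graphs for all $k\ge 300$. This threshold was lowered to 23 by Haxell, Seamone, and Verstraete~\cite{HSV07}, and recently to 17 by Liu, Liu, and Ning~\cite{LLN26}. Without regularity, the known bounds depend on the order. Bondy and Jackson~\cite{BJ98} proved that a uniquely hamiltonian graph on $n$ vertices has minimum degree $O(\log n)$, and Abbasi and Jamshed~\cite{AJ06} sharpened the bound to $1.71\log_2 n+2$.

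Constructions have stayed far below this. Call a graph \emph{$(k,\ell)$-regular} if its set of vertex degrees is $\{k,\ell\}$. Following Goedgebeur, Jooken, Lo, Seamone, and Zamfirescu~\cite{GJLSZ}, let $h(k,\ell)$ be the least number of hamiltonian cycles in a hamiltonian $(k,\ell)$-regular graph. Entringer and Swart~\cite{ES80} proved $h(3,4)=1$, and this was extended to $h(3,\ell)=1$ for all even $\ell$ in~\cite{GJLSZ}, with a proof due to Brinkmann. Fleischner~\cite{Fl14} reached minimum degree~4 by showing $h(4,14)=1$, and Brinkmann and De Pauw~\cite{BD24} obtained $h(4,\ell)=1$ for all $\ell\ge 7$. To our knowledge, no uniquely hamiltonian graph of minimum degree at least~5 was known, and neither was a 4-connected one. Fleischner conjectured that the latter does not exist.

We show that the connectivity of uniquely hamiltonian graphs, and hence their minimum degree, is unbounded. The proofs are elementary and use no computer.

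In Section~\ref{sect:tools} we develop a recursive construction of graphs with exactly one hamiltonian path between two given vertices. In Section~\ref{sect:conn} we use it to obtain a $k$-connected uniquely hamiltonian graph of every order $n\ge (k+1)^{3k}$. This refutes Fleischner's conjecture, and determines the largest possible minimum degree and connectivity of a uniquely hamiltonian graph of order $n$ up to a factor $O(\log\log n)$. In Section~\ref{sect:kl} we prove that $h(k,\ell)=1$ for every even $k\ge 4$ and every $\ell\ge k^{4k}$. Our graphs are far from regular, and Sheehan's conjecture itself remains open.

\section{Unique hamiltonian paths between prescribed vertices}
\label{sect:tools}

Suppose that a graph has exactly one hamiltonian path between two specified vertices. We call the edges not on this path \emph{chords}.

For a path or cycle $Q$ and a vertex set $A$, let $d_Q(A)$ be the number of edges of $Q$ with exactly one end in $A$. We will repeatedly use the following fact. Let $A$ be a non-empty proper subset of the vertex set, and let $Q$ be a hamiltonian cycle, or a hamiltonian path with neither end in $A$. Then $d_Q(A)$ is even and positive, and if $d_Q(A)=2$, then $A$ is the vertex set of a subpath of $Q$.

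\subsection{A parity argument}

For an integer $q\ge 1$, let $H_q$ be the graph consisting of the path
\begin{equation}\label{eq:path}
s\,r_1\,z_1\,r_2\,z_2\,\cdots\,r_{2q+1}\,z_{2q+1}\,r_{2q+2}\,t
\end{equation}
and the following further edges (see Fig.~\ref{fig:H}):
\begin{itemize}
\item $sr_{2i+1}$ and $tr_{2i}$ for $1\le i\le q$;
\item $z_iz_j$ for all distinct $i,j$ of the same parity;
\item $r_1r_{2q+2}$.
\end{itemize}
The vertices $z_i$ thus form two cliques, of sizes $q+1$ and $q$. The starting point of our construction is that no hamiltonian $st$-path can use an edge of these cliques, however large they are.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.95cm, v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\small}]
\foreach \nm/\lb [count=\xx] in {s/s,r1/r_1,z1/z_1,r2/r_2,z2/z_2,r3/r_3,z3/z_3,r4/r_4,z4/z_4,r5/r_5,z5/z_5,r6/r_6,t/t}
  \node[v] (\nm) at (\xx,0) {$\lb$};
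\draw[ultra thick] (s)--(r1)--(z1)--(r2)--(z2)--(r3)--(z3)--(r4)--(z4)--(r5)--(z5)--(r6)--(t);
\draw (s) to[bend left=35] (r3);
\draw (s) to[bend left=42] (r5);
\draw (r4) to[bend left=35] (t);
\draw (r2) to[bend left=42] (t);
\draw (z1) to[bend right=35] (z3);
\draw (z3) to[bend right=35] (z5);
\draw (z2) to[bend right=45] (z4);
\draw (z1) to[bend right=42] (z5);
\draw (r1) to[bend right=45] (r6);
\end{tikzpicture}
\caption{The graph $H_2$. Its only hamiltonian $st$-path is drawn thick.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lem:H}
The path \eqref{eq:path} is the only hamiltonian $st$-path of $H_q$.
\end{lemma}

\begin{proof}
Let $Q$ be a hamiltonian $st$-path and put $Q':=Q-s-t$. Write $R:=\{r_1,\dots,r_{2q+2}\}$ and $Z:=\{z_1,\dots,z_{2q+1}\}$. The neighbours of $s$ are the vertices of $R$ of odd index, and those of $t$ are the vertices of $R$ of even index. So the ends of $Q'$ lie in $R$ and have indices of different parity.

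Let $\alpha$ and $\beta$ be the numbers of edges of $Q'$ inside $R$ and inside $Z$, respectively. Counting the edges of $Q'$ between $R$ and $Z$ from both sides gives
$$2|R|-2-2\alpha=2|Z|-2\beta .$$
Hence $\alpha=\beta$. As $r_1r_{2q+2}$ is the only edge inside $R$, this common value is 0 or~1. If it is 0, then $Q'=r_1z_1\cdots z_{2q+1}r_{2q+2}$ and $Q$ is the path~\eqref{eq:path}.

Suppose that it is 1. Then $Q'$ consists of one edge $z_iz_j$, where $i<j$ and $i\equiv j \pmod 2$, and of all but two edges of the cycle $C:=r_1z_1\cdots z_{2q+1}r_{2q+2}r_1$. Since $z_i$ and $z_j$ have degree~2 in $Q'$, one missing edge joins $z_i$ to $r_i$ or $r_{i+1}$, and the other joins $z_j$ to $r_j$ or $r_{j+1}$. The two vertices of $R$ on the missing edges are the ends of $Q'$. Their indices differ in parity, so they are either $r_i$ and $r_{j+1}$, or $r_{i+1}$ and $r_j$. In both cases the two missing edges lie on the same $z_iz_j$-arc of $C$. The other arc and the edge $z_iz_j$ then form a cycle in $Q'$, a contradiction.
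\end{proof}

\subsection{Beads}

A \emph{bead} is a graph $B$ with two vertices $a,b$, its \emph{ends}, and a non-empty vertex set $W$, its \emph{barrier}, such that
\begin{itemize}
\item $B$ has exactly one hamiltonian $ab$-path, and
\item $B-W$ has exactly $|W|+1$ components.
\end{itemize}
For example, a path on $2q+1$ vertices is a bead whose barrier consists of the $q$ vertices in even positions.

Deleting $W$ from a path leaves at most $|W|+1$ subpaths. The second condition therefore implies that every hamiltonian path of $B$ has its ends outside $W$, has no edge inside $W$, and traverses each component of $B-W$ in one piece. Consequently, \emph{a bead remains a bead when chords are deleted or edges are added inside its barrier.}

The purpose of the barrier is that edges can be attached to it without creating hamiltonian cycles. This rests on a standard toughness count, familiar for instance from Meredith's graph~\cite{Me73}. We say that a bead $B$ is \emph{sealed} in a graph $G$ if it is an induced subgraph of $G$ and there are exactly two edges between $B-W$ and $G-V(B)$, one at $a$ and one at $b$. The edges at $W$ are not restricted.

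\begin{lemma}\label{lem:count}
Let the bead $B$ be an induced subgraph of a graph $G$. Let $Q$ be a hamiltonian cycle of $G$, or a hamiltonian path of $G$ with neither end in $B$. If $Q$ has $e$ edges from $W$ to $G-V(B)$, then it has at least $e+2$ edges from $B-W$ to $G-V(B)$.

In particular, if $B$ is sealed, then $e=0$ and $Q$ traverses $B$ along its unique hamiltonian $ab$-path.
\end{lemma}

\begin{proof}
Each component of $B-W$ is left by at least two edges of $Q$. These are at least $2|W|+2$ distinct edges, and at most $2|W|-e$ of them end in $W$. The others leave $B$. If $B$ is sealed, it follows that $e=0$ and that $Q$ leaves $B$ exactly by the two edges at $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $B$ be a bead with ends $a,b$ and barrier $W$. Obtain $B'$ by adding a path $bu_1\cdots u_p$ with $p\ge 1$ new vertices, and arbitrary edges between the new vertices and $W$. Then $B'+au_p$ is uniquely hamiltonian, and $B'$ is a bead with ends $a,u_p$ and barrier $W$.
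\end{lemma}

\begin{proof}
The bead $B$ is sealed in $B'+au_p$. By Lemma~\ref{lem:count}, the only hamiltonian cycle of this graph consists of the hamiltonian $ab$-path of $B$ and the path $bu_1\cdots u_pa$. So $B'$ has exactly one hamiltonian $au_p$-path. The new vertices all belong to the component of $B'-W$ containing $b$, so the number of components is unchanged.
\end{proof}

\subsection{Strands}

A \emph{strand} is a quadruple $(Y,s,t,D)$, where $Y$ is a graph with exactly one hamiltonian $st$-path and $D\subseteq V(Y)\setminus\{s\}$ is a set of vertices pairwise joined by chords. The \emph{trivial strand} is the single edge $st$ with $D=\{t\}$.

Let $(Y,s,t_0,D)$ be a strand, and for $1\le i\le q$ let $B_i$ be a bead with ends $a_i,b_i$ and barrier $W_i$, all these graphs being disjoint. Write $c$ for the vertex $r_{2q+2}$ of $H_q$. The \emph{extension} $Y^+$ of $Y$ by $B_1,\dots,B_q$ is obtained from $H_q$ as follows.
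\begin{itemize}
\item[(E1)] Delete $r_1$ and add $Y$, identifying the two vertices named $s$. Join $z_1$ to $t_0$, and join $c$ to every vertex of $D$.
\item[(E2)] For $1\le i\le q$, delete $r_{2i}$ and add $B_i$. Add the edges $z_{2i-1}a_i$ and $b_iz_{2i}$, and join $t$ to every vertex of $B_i$.
\item[(E3)] For all $i\ne j$, join every vertex of $W_i$ to every vertex of $W_j$.
\end{itemize}
Steps (E1) and (E2) are variants of Fleischner's splicing operation~\cite{Fl14}, as refined by Brinkmann and De Pauw~\cite{BD24}. In particular, two facts used below appear in~\cite{BD24}: an end of the path may be joined freely to a graph substituted for a cubic vertex to which it sends a chord, and a new vertex joined to the two ends of a chord cannot be absorbed into the path. Here we apply the second fact to a clique of chords, which gains a vertex with every extension.

\begin{lemma}\label{lem:ext}
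The quadruple $(Y^+,s,t,D\cup\{c\})$ is a strand. Its hamiltonian $st$-path arises from \eqref{eq:path} by replacing $sr_1$ with the hamiltonian $st_0$-path of $Y$, and each $r_{2i}$, $1\le i\le q$, with the hamiltonian $a_ib_i$-path of $B_i$.
\end{lemma}

\begin{proof}
The path described is a hamiltonian $st$-path, and it contains no edge of the clique $D\cup\{c\}$. It remains to show that every hamiltonian $st$-path $Q$ of $Y^+$ is equal to it. Note that $Q$ has only one edge at $s$ and only one edge at $t$.

\smallskip
\noindent\textsc{Claim} 1. \emph{$Q$ uses no edge from {\rm (E3)}, and $d_Q(V(B_i))=2$ for every $i$.}

\smallskip
\noindent\emph{Proof of Claim 1.} Suppose that $Q$ has an edge between $W_i$ and $W_j$, where $i\ne j$. By Lemma~\ref{lem:count}, at least three edges of $Q$ go from $B_i-W_i$ to vertices outside $B_i$. Apart from $z_{2i-1}a_i$ and $b_iz_{2i}$, all such edges are incident with $t$. So the edge of $Q$ at $t$ ends in $B_i$. By the same argument it ends in $B_j$, which is impossible. Hence no edge from (E3) is used. It follows that $d_Q(V(B_i))\le 3$, and this number is even and positive.

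\smallskip
\noindent\textsc{Claim} 2. \emph{The set $A:=V(Y)\setminus\{s\}$ satisfies $d_Q(A)=2$.}

\smallskip
\noindent\emph{Proof of Claim 2.} An edge of $Q$ leaving $A$ is the edge at $s$, the edge $t_0z_1$, or one of the two edges at $c$. So if the claim fails, then $Q$ contains $t_0z_1$, its edge at $s$ ends in $A$, and it has a subpath $ucu'$ with $u,u'\in D$. In that case $t_0z_1$ is the only edge of $Q$ leaving $V(Y)\cup\{c\}$. Thus $Q$ begins with an $st_0$-path whose vertex set is $V(Y)\cup\{c\}$. Replacing $ucu'$ by $uu'$ gives a hamiltonian $st_0$-path of $Y$ containing a chord, a contradiction.

\smallskip
By the two claims, each of $A,V(B_1),\dots,V(B_q)$ is the vertex set of a subpath of $Q$, and contracting these subpaths turns $Q$ into a hamiltonian $st$-path of $H_q$. By Lemma~\ref{lem:H} this is the path~\eqref{eq:path}. Hence $Q$ begins with a hamiltonian $st_0$-path of $Y$ and traverses each $B_i$ from $a_i$ to $b_i$. All these subpaths are unique, and the lemma follows.
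\end{proof}

\subsection{The recursive step}

From beads $B_1,\dots,B_q$ we now build a graph $\Phi(B_1,\dots,B_q)$ in three stages.

First, start with the trivial strand and extend it $q$ times, each time by fresh copies of $B_1,\dots,B_q$. Call the resulting strand $(Y,s,t,D)$, and call the set of vertices added in one extension a \emph{layer}. Let $y$ be the vertex of the trivial strand other than $s$. Thus $Y-s$ consists of $y$ and $q$ layers, and $D$ is a clique of size $q+1$, formed by $y$ and the vertex $c$ of each layer. We call the vertices $r_3,r_5,\dots,r_{2q+1}$ of a layer its \emph{ports}. The neighbours of $s$ are $y$ and the ports, and the hamiltonian $st$-path begins with $sy$.

Second, let $X$ consist of two copies of $Y-s$ and an edge between the two copies of the end $t$. Denote the two copies of $y$ by $y$ and $y'$.

Third, take disjoint copies $X_0,\dots,X_q$ of $X$, with $y_i,y_i'\in V(X_i)$ corresponding to $y,y'$, and an independent set $W=\{w_1,\dots,w_q\}$ of new vertices. For $1\le i\le q$, join $w_i$ to $y'_{i-1}$ and to $y_i$. Finally, join every vertex of $W$ to every port in $X_0,\dots,X_q$. The result is $\Phi(B_1,\dots,B_q)$. It contains $2(q+1)$ copies of $Y-s$, and hence $2q(q+1)$ layers.

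\begin{lemma}\label{lem:Phi}
The graph $\Phi(B_1,\dots,B_q)$ is a bead with ends $y_0,y_q'$ and barrier $W$. Its chords are the chords of $Y$ lying in the copies of $Y-s$, and the edges between $W$ and the ports.
\end{lemma}

\begin{proof}
Consider a hamiltonian path of $X$ each of whose ends is $y$, $y'$, or a port. It uses the edge between the two copies of $Y-s$, and therefore splits into a hamiltonian path of each copy, running from a neighbour of $s$ to $t$. Adding $s$ to either part gives a hamiltonian $st$-path of $Y$, which is unique by Lemma~\ref{lem:ext}. So $X$ has exactly one such path, and its ends are $y$ and $y'$.

Deleting $W$ from $\Phi(B_1,\dots,B_q)$ leaves the $q+1$ components $X_0,\dots,X_q$. Hence a hamiltonian $y_0y'_q$-path traverses each $X_i$ in one piece. Each end of this piece is $y_i$, $y_i'$, or a port, so the piece is the $y_iy_i'$-path found above. For $1\le i\le q$, the only neighbour of $y'_{i-1}$ in $W$ is $w_i$, and the same holds for $y_i$. The pieces can thus be joined in exactly one way.
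\end{proof}

\section{Counterexamples to Fleischner's conjecture}
\label{sect:conn}

Having constructed 3-connected uniquely hamiltonian graphs of minimum degree~4, Fleischner proposed the following.

\begin{conjecture}[\cite{Fl14}]\label{conj:F}
Every uniquely hamiltonian graph has connectivity at most~$3$.
\end{conjecture}

We show that Conjecture~\ref{conj:F} fails even if 3 is replaced by an arbitrary constant. The reason is that each application of $\Phi$ gains one unit of connectivity.

\begin{lemma}\label{lem:conn}
Let $q\ge 2$, and let $B_1,\dots,B_q$ be $(q-1)$-connected beads with barriers of size $q-1$. Then $G:=\Phi(B_1,\dots,B_q)$ is $q$-connected.
\end{lemma}

\begin{proof}
Let $S\subseteq V(G)$ with $|S|\le q-1$. The barrier $W$ of $G$ and the set of ports span a complete bipartite graph with at least $q$ vertices on each side. So all of these vertices outside $S$ lie in one component $\Gamma$ of $G-S$. Call a vertex \emph{settled} if it belongs to $S$ or to $\Gamma$. We must show that all vertices are settled. We use the following observation.
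\begin{itemize}
\item[$(*)$] If a clique is joined to settled vertices by $q$ pairwise disjoint edges, then all its vertices are settled.
\end{itemize}
Indeed, one of the $q$ edges avoids $S$, so the clique meets $\Gamma$.

Fix a layer, and use the notation of (E1)--(E3) for its vertices and beads. The edges $z_{2i}r_{2i+1}$, $1\le i\le q$, join the clique of the $z_j$ with even index to the ports. The edges $z_{2i+1}r_{2i+1}$, $1\le i\le q$, do the same for odd index. By $(*)$, all $z_j$ are settled.

The $q$ sets $V(B_i)\cup\{z_{2i}\}$ are disjoint and induce connected graphs. One of them avoids $S$, and since $z_{2i}$ is settled, the corresponding bead $B_i$ lies in $\Gamma$. Hence the vertex $t$ of the layer is settled. If $t\notin S$, then all vertices of $B_1,\dots,B_q$ are settled, as they are adjacent to $t$. If $t\in S$, then every bead $B_j$ with $j\ne i$ contains at most $q-2$ vertices of $S$. So $B_j-S$ is connected and contains a vertex of $W_j$. By (E3) this vertex has a neighbour in $B_i$, and again all vertices of $B_j$ are settled.

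It remains to consider the clique $D$ in each copy of $Y-s$. It is joined to settled vertices by the $q$ edges $ct$, one in each layer. So $(*)$ applies once more.
\end{proof}

\begin{theorem}\label{thm:main}
For every positive integer $k$ and every integer $n\ge (k+1)^{3k}$ there exists a $k$-connected uniquely hamiltonian graph of order $n$.
\end{theorem}

\begin{proof}
Let $F_1$ be the path on three vertices, with its middle vertex as barrier. For $q\ge 2$ put $F_q:=\Phi(F_{q-1},\dots,F_{q-1})$, with $q$ arguments. By Lemmas~\ref{lem:Phi} and~\ref{lem:conn} and induction, $F_q$ is a $q$-connected bead with a barrier of size $q$.

Let $n_q$ be the order of $F_q$. We claim that $n_q+3\le (q+1)^{3q}$. This holds for $q=1$. Let $q\ge 2$ and put $N:=n_{q-1}+3\ge 6$. A layer of $F_q$ has $qn_{q-1}+3q+3=qN+3$ vertices, so
$$n_q+3=2(q+1)(q^2N+3q+1)+q+3\le 2(q+1)(q^2N+3q+2).$$
Using $2(q+1)\le 3q$ and $3q+2\le 2q^2\le q^2N/3$, and then the induction hypothesis, we obtain
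$$n_q+3\le 4q^3N\le 4q^{3q}\le (q+1)^{3q}.$$

Now apply Lemma~\ref{lem:tail} to $F_k$ with $p:=n-n_k\ge 1$, joining each new vertex to all $k$ vertices of the barrier. This gives a uniquely hamiltonian graph of order $n$. It is $k$-connected, since $F_k$ is $k$-connected and every other vertex has at least $k$ neighbours in $F_k$.
\end{proof}

Let $\kappa(n)$ and $\delta(n)$ be the largest connectivity and the largest minimum degree, respectively, of a uniquely hamiltonian graph of order $n$.

\begin{corollary}\label{cor:log}
As $n\to\infty$, we have
$$\left(\frac13-o(1)\right)\frac{\log n}{\log\log n}\le \kappa(n)\le\delta(n)\le 1.71\log_2 n+2 .$$
\end{corollary}

\begin{proof}
The largest $k$ with $(k+1)^{3k}\le n$ is $(\frac13+o(1))\log n/\log\log n$, so Theorem~\ref{thm:main} gives the first inequality. The second is immediate, and the third is the bound of Abbasi and Jamshed~\cite{AJ06}.
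\end{proof}

We do not know whether the factor $\log\log n$ can be removed.

\section{\boldmath Uniquely hamiltonian $(k,\ell)$-regular graphs}
\label{sect:kl}

By~\cite{LLN26} we have $h(k,k)\ge 2$ for all $k\ge 17$. We now show that such a statement cannot be extended to graphs with two vertex degrees, however large the smaller degree is. The case $k=4$ of the next theorem is contained in~\cite{BD24}.

\begin{theorem}\label{thm:kl}
For every even integer $k\ge 4$ and every integer $\ell\ge k^{4k}$, we have $h(k,\ell)=1$.
\end{theorem}

\begin{proof}
The \emph{chord degree} of a vertex of a bead is the number of chords incident with it. We aim for the chord degrees $d:=k-2$ and $\lambda:=\ell-2$. Put
$$q:=d+1,\qquad \omega:=2q(q+1)d,\qquad \nu_j:=(q+1)\bigl(2q^2(q+1)\bigr)^j \quad (0\le j\le d).$$
Then $q$ is odd, while $d$, $\omega$, and all $\nu_j$ are even. Since $q\nu_d\le k^2(2k^3)^{k-2}\le k^{4k}-2$, we have $\lambda\ge q\nu_d$. In particular,
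\begin{equation}\label{eq:lambda}
\lambda\ge q(\omega+1)\qquad\text{and}\qquad \lambda\ge q(\nu_j+1)\quad\text{for } j<d .
\end{equation}

We say that a bead has \emph{type $j$} if
\begin{itemize}
\item its barrier $W$ is an independent set of $q$ vertices, all of the same chord degree $\omega'\in\{0,\omega\}$;
\item it has a set $L$ of $\nu_j$ vertices outside $W$, all of chord degree $j$; and
\item every vertex outside $W\cup L$ has chord degree $d$ or $\lambda$.
\end{itemize}
The path on $2q+1$ vertices is a bead of type~0.

\smallskip
\noindent\textsc{Claim} 1. \emph{Let $B$ be a bead of type $j$, and let $0\le\tau\le\lambda$ with $\tau\equiv\lambda\pmod 2$. By adding edges inside $W$ and then applying Lemma~\ref{lem:tail}, one can obtain a bead $B(\tau)$ in which all vertices of $W$ have chord degree $\lambda$, exactly $\tau$ of the new vertices have chord degree $d-1$, and the other new vertices have chord degree $d$. The chord degrees in $B-W$ do not change.}

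\smallskip
\noindent\emph{Proof of Claim 1.} Both $q(\lambda-\omega')+\tau$ and $d$ are even, so there are integers $p$ and $e$ with
$$q(\lambda-\omega')+\tau=pd+2e,\qquad 0\le 2e<d .$$
By \eqref{eq:lambda} we have $pd\ge q(\lambda-\omega-1)\ge d\lambda$, and so $p\ge\lambda\ge\tau$.

Write down the vertices of $W$ in a fixed order, $\lambda-\omega'$ times in succession. This sequence has length $2e+\tau(d-1)+(p-\tau)d$. Cut it into $e$ intervals of length~2, followed by $\tau$ intervals of length $d-1$ and $p-\tau$ intervals of length $d$. No interval repeats a vertex, since $2\le d<q$. Join the two vertices in each of the first $e$ intervals. As $2e<q$, this adds a matching inside $W$. Then add the path $bu_1\cdots u_p$, and join $u_i$ to the vertices in the $i$-th of the remaining $p$ intervals. Every vertex of $W$ gains exactly $\lambda-\omega'$ chords, which proves the claim.

\smallskip
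We call the $\tau$ new vertices of chord degree $d-1$ \emph{deficient}.

\smallskip
\noindent\textsc{Claim} 2. \emph{If there is a bead $B$ of type $j<d$, then there is a bead of type $j+1$.}

\smallskip
\noindent\emph{Proof of Claim 2.} We have $\lambda-q\nu_j\ge q$ by~\eqref{eq:lambda}, and $\lambda-q\nu_j\equiv q\lambda\pmod 2$. Hence there are non-negative integers $\tau_1,\dots,\tau_q$, all of the same parity as $\lambda$, whose sum is $\lambda-q\nu_j$. From the bead $\Phi(B(\tau_1),\dots,B(\tau_q))$ we delete the following chords:
\begin{itemize}
\item in each layer, all edges from (E3);
\item in each layer, all edges from $t$ to the beads $B(\tau_i)$, except those ending in a copy of $L$ or in a deficient vertex;
\item in each layer, a perfect matching of the clique $\{z_1,z_3,\dots,z_{2q+1}\}$;
\item for each layer, a perfect matching between its $q$ ports and the new barrier;
\item a perfect matching of each copy of the clique $D$.
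\end{itemize}
The cliques mentioned have even order $q+1$, so these matchings exist. The result is again a bead.

All ports, all vertices $z_i$, and all vertices in the copies of $D$ now have chord degree $q-1=d$, and so do the formerly deficient vertices. The vertex $t$ of each layer has chord degree $q\nu_j+\tau_1+\dots+\tau_q=\lambda$. The copies of $L$ contain $2q(q+1)\cdot q\nu_j=\nu_{j+1}$ vertices in total, each of chord degree $j+1$. All other vertices of the beads $B(\tau_i)$ keep their chord degree, which is $d$ or $\lambda$. Finally, the new barrier is independent, and each of its vertices receives $d$ chords from each of the $2q(q+1)$ layers, so its chord degree is $\omega$. This proves the claim.

\smallskip
By Claim~2 there is a bead $B$ of type $d$. All its vertices outside the barrier have chord degree $d$ or $\lambda$. If $\lambda$ is even, we join the two ends of $B(0)$. The resulting graph is $(k,\ell)$-regular, and it is uniquely hamiltonian by Lemma~\ref{lem:tail}.

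If $\lambda$ is odd, we take two copies of $B(1)$, with ends $a,u_p$ and $a',u_p'$. We add the edges $u_pa'$ and $u_p'a$, which join the two hamiltonian paths into a hamiltonian cycle $C$, and an edge $f$ between the two deficient vertices. The resulting graph is $(k,\ell)$-regular. Both copies of $B$, including the edges added inside their barriers, are sealed in it. By Lemma~\ref{lem:count}, every hamiltonian cycle is therefore contained in $C+f$. A cycle with one added edge has only one hamiltonian cycle, and the proof is complete.
\end{proof}

If $k$ and $\ell$ are both odd, then $h(k,\ell)\ge 3$ by Thomason's theorem~\cite{Th78}. We leave open whether $h(k,\ell)=1$ for odd $k\ge 5$ and all sufficiently large even $\ell$.

\begin{thebibliography}{99}

\bibitem{AJ06}
S.~Abbasi and A.~Jamshed.
A degree constraint for uniquely Hamiltonian graphs.
\emph{Graphs Combin.} \textbf{22} (2006) 433--442.

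\bibitem{BJ98}
J.~A.~Bondy and B.~Jackson.
Vertices of small degree in uniquely Hamiltonian graphs.
\emph{J. Combin. Theory Ser. B} \textbf{74} (1998) 265--275.

\bibitem{BD24}
G.~Brinkmann and M.~De Pauw.
Uniquely hamiltonian graphs for many sets of degrees.
\emph{Discrete Math. Theor. Comput. Sci.} \textbf{26}:3 (2024) \#7.

\bibitem{ES80}
R.~C.~Entringer and H.~Swart.
Spanning cycles of nearly cubic graphs.
\emph{J. Combin. Theory Ser. B} \textbf{29} (1980) 303--309.

\bibitem{Fl14}
H.~Fleischner.
Uniquely Hamiltonian graphs of minimum degree 4.
\emph{J. Graph Theory} \textbf{75} (2014) 167--177.

\bibitem{GJLSZ}
J.~Goedgebeur, J.~Jooken, O.-H.~S.~Lo, B.~Seamone, and C.~T.~Zamfirescu.
Few hamiltonian cycles in graphs with one or two vertex degrees.
arXiv:2211.08105 (2022).

\bibitem{HSV07}
P.~Haxell, B.~Seamone, and J.~Verstraete.
Independent dominating sets and hamiltonian cycles.
\emph{J. Graph Theory} \textbf{54} (2007) 233--244.

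\bibitem{LLN26}
H.~Liu, X.~Liu, and B.~Ning.
Every $r$-regular Hamiltonian graph with $r\ge 17$ contains a second Hamilton cycle.
arXiv:2611.06985 (2026).

\bibitem{Me73}
G.~H.~J.~Meredith.
Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs.
\emph{J. Combin. Theory Ser. B} \textbf{14} (1973) 55--60.

\bibitem{Sh75}
J.~Sheehan.
The multiplicity of Hamiltonian circuits in a graph.
In: \emph{Recent Advances in Graph Theory (Proc. Second Czechoslovak Sympos., Prague, 1974)}, Academia, Prague (1975) 477--480.

\bibitem{Th78}
A.~G.~Thomason.
Hamiltonian cycles and uniquely edge colourable graphs.
\emph{Ann. Discrete Math.} \textbf{3} (1978) 259--268.

\bibitem{Th98}
C.~Thomassen.
Independent dominating sets and a second Hamiltonian cycle in regular graphs.
\emph{J. Combin. Theory Ser. B} \textbf{72} (1998) 104--109.

\end{thebibliography}

\end{document}
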